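\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Hs}{\mathcal{H}}

\title[Mode Stability of Static Black Holes]{Mode Stability of Static Einstein--Maxwell
Black Holes in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the cases left open by Kodama and Ishibashi in their stability analysis of
higher-dimensional static black holes. In every dimension $D \geq 5$, the
Reissner--Nordstr\"om and Reissner--Nordstr\"om--anti-de~Sitter black holes have no growing
modes, up to and including extremality, and neither do the Schwarzschild--de~Sitter black
holes. For charged de~Sitter black holes, a single critical charge separates stability from
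instability. For $D \geq 7$ we determine exactly when it lies below the extremal charge, and
we show that every extremal black hole with $\Lambda>0$ is unstable. The proofs construct
invariant regions for a complex Riccati equation from explicit approximate solutions.
\end{abstract}

\maketitle

\section{Introduction}
Einstein--Maxwell theory has static black holes in every spacetime dimension $D \geq 4$ and
for every value of the cosmological constant~$\Lambda$. They are the basic examples in
higher-dimensional gravity and in holography. The first step in studying their stability is
to decide whether the linearized equations have exponentially growing solutions. In four
dimensions this question of \emph{mode stability} is classical for static black holes, and
current work concerns rotating ones (see for example~\cite{H1, H2}). Mode stability is also
the input on which nonlinear results such as~\cite{HV, HPV} rest.

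In higher dimensions, Kodama and Ishibashi~\cite{KI03, KI04} reduced the linearized
equations to one-dimensional Schr\"odinger equations of tensor, vector and scalar type. For
horizons of constant curvature they proved that the first two types have no growing modes.
They also treated the scalar type for the Schwarzschild solution in all
dimensions~\cite{IK03}. In general, however, the scalar-type potential has a negative well,
and their estimates only reach low dimensions. Their table of results (see~\cite{KI04} and
the review~\cite{IK11}) leaves the following cases undecided:
\begin{enumerate}
\item $\Lambda=0$, charged, $D \geq 6$;
\item $\Lambda<0$, charged or uncharged, $D \geq 5$;
\item $\Lambda>0$, uncharged, $D \geq 7$;
\item $\Lambda>0$, charged, $D \geq 6$.
\end{enumerate}
To our knowledge, the later work on these cases is numerical or asymptotic. Konoplya and
Zhidenko~\cite{KZ07, KZ08, KZ09} found no instability in the first three cases for
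$D \leq 11$, but they found growing modes in the fourth for $D \geq 7$; see
also~\cite{CLM, KZ14} and the large-$D$ expansion~\cite{T}. Dias and Santos~\cite{DS} found
the instability for $D=6$ as well, and related it to a near-horizon criterion of the kind
introduced in~\cite{DR, HI}. Kimura~\cite{Ki} gave a numerical test for stability, and
Kodama~\cite{Ko} analyzed the static perturbations of the uncharged solutions.

We prove that in cases (1), (2) and (3) the black holes are stable in all dimensions
(Theorem~\ref{thm:stable}). In case (4) we prove that, for fixed $\Lambda$ and horizon
radius, the black hole is stable precisely up to a positive critical charge. For $D \geq 7$
an explicit inequality decides whether the critical charge is less than the extremal one,
and for $D=6$ we show that this happens on an interval of horizon radii
(Theorem~\ref{thm:dS}). We do not obtain the critical charge in closed form, and we do not
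address decay or nonlinear stability.

The formulation by invariant regions follows Finster and Smoller~\cite{FS}, who use an approximate solution of a
Riccati equation to place a moving disk which the exact complex solutions cannot leave.
What matters is the sign of an error term. They arrange this sign by deliberately
modifying the approximating equation and by gluing approximations. Our estimates take a similar form, with
half-planes, which are disks on the Riemann sphere. The sign condition that results is the
one in the $S$-deformation technique of~\cite{IK03, KI04}, a form of Picone's identity.
The new points are the approximate solutions, which work in all dimensions at once, and a
comparison argument in the charge.

We now describe the equations. Let $D=n+2$ with $n \geq 3$, and put $N=n-1$. The metric is
\[ -f\,dt^2 + \frac{dr^2}{f} + r^2 d\Sigma_K^2\,, \qquad
f = K - \lambda r^2 - \frac{2M}{r^N} + \frac{Q^2}{r^{2N}}\,, \qquad
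\lambda = \frac{2\Lambda}{n(n+1)}\,, \]
where $\Sigma_K$ is the unit $n$-sphere ($K=1$) or, if $\lambda<0$, possibly a compact flat
or hyperbolic manifold ($K=0,-1$). The exterior region is an interval $(r_h, r_c)$ on which
$f>0$. Here $r_h>0$ is a zero of $f$, and $r_c$ is the next zero if $\lambda>0$, whereas
$r_c=\infty$ if $\lambda \leq 0$. We set
\begin{equation} \label{qdef}
q = \frac{Q^2}{r_h^{2N}}\,, \qquad q_e = K - \frac{n+1}{N}\, \lambda r_h^2\,,
\qquad \text{so that} \qquad r_h\, \partial_r f(r_h) = N (q_e - q)\,.
\end{equation}
Thus $0 \leq q \leq q_e$, and the black hole is extremal if $q=q_e$.

Scalar-type perturbations are labelled by the eigenvalues $k^2$ of $-\Delta_{\Sigma_K}$. On
the sphere, $k^2=\ell(\ell+N)$. The exceptional harmonics ($k=0$, and $\ell=1$) cause no
instability~\cite{KI04}. So we assume that $k>0$, and that $\ell \geq 2$ on the sphere.
Then $m := k^2-nK$ is positive. Let $p$ be one of the two roots of
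\begin{equation} \label{pdef}
p^2 - \frac{(n+1)M}{r^N}\, p - \frac{m\,Q^2}{r^{2N}} = 0\,.
\end{equation}
Each root is a constant multiple of $r^{-N}$. The result of~\cite{KI03, KI04} that we use
is that scalar-type perturbations with time dependence $e^{-i\omega t}$ are described,
modulo gauge, by the two decoupled equations $\Hs \Phi = \omega^2 \Phi$, one for each root,
where
\begin{equation} \label{master}
\Hs = -\partial_x^2 + h\, \partial_x^2 \Big( \frac{1}{h} \Big)
+ \frac{k^2 f}{r^2}\, \frac{m-(n-2)p}{m+np}\,, \qquad h = r^{\frac{n}{2}-1}(m+np)
\end{equation}
and $dx=dr/f$. This is the $S$-deformed form of the potentials $V_{S\pm}$ of~\cite{KI04}.
In the notation there, $Q^2=(n+1)^2M^2\delta(1+m\delta)$, and the two values of $r^Np$ are
$(n+1)M(1+m\delta)$ and $-(n+1)Mm\delta$.

Following~\cite{KI04}, we call the black hole \emph{stable} if all the operators $\Hs$ are
non-negative on $C_c^\infty \subset L^2(dx)$. Their Friedrichs extensions are then
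non-negative, so there are no modes with $\operatorname{Im}\omega>0$. (The extension is a
choice only for $\lambda<0$ and $D=5,6$. Otherwise $\Hs$ is essentially self-adjoint.)

A root $p \leq 0$ is harmless. At $r=r_h$, the left side of~\eqref{pdef} evaluated at
$-m/n$ equals $m n^{-2} \big(k^2 + \frac{n}{2} r_h \partial_r f(r_h)\big)>0$. Hence
$m+np>0$ in the exterior, and the last term of $\Hs$ is positive. The first two terms have
the quadratic form $\int h^{-2} |\partial_x(h\Phi)|^2\,dx \geq 0$.

From now on let $p>0$. We use the variable $s=m/p$, which is proportional to $r^N$, and
denote $d/ds$ by a prime. The exterior becomes an interval $I=(\sigma,s_c)$. We put
\[ \Delta = s^2 f\,, \qquad J = s+n\,, \qquad J_h=\sigma+n\,, \qquad
\kappa = \frac{k^2}{N^2}\,, \qquad \psi = h\Phi\,. \]
Up to a positive constant factor, the quadratic form of $\Hs$ is
\begin{equation} \label{energy}
E[\psi] = \int_I \Big( \Delta\, \psi'^2 + \kappa \Big(1-\frac{2N}{J}\Big) \psi^2 \Big)
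\frac{ds}{J^2}\,.
\end{equation}
The second term is negative precisely for $s<n-2$. With $\zeta=-i\omega$ and
$w=r^2/(N^2f)>0$, the eigenvalue equation reads
\begin{equation} \label{ode}
J^2 \Big( \frac{\Delta\, \psi'}{J^2} \Big)'
= \Big( \kappa \Big(1-\frac{2N}{J}\Big) + \zeta^2 w \Big) \psi\,,
\end{equation}
and $y=\Delta \psi'/\psi$ solves the Riccati equation
\begin{equation} \label{riccati}
y' = \kappa - \frac{2(\kappa N-y)}{J} - \frac{y^2}{\Delta} + \zeta^2 w\,.
\end{equation}

It remains to record the properties of $\Delta$. Since $Q^2/r^{2N}=q\sigma^2/s^2$,
equation~\eqref{pdef} gives $(n+1)M/r^N=(m-q\sigma^2)/s$. Hence
\begin{equation} \label{Delta}
\Delta = Ks^2 - \frac{2(m-q\sigma^2)}{n+1}\, s + q\sigma^2
- \lambda r_h^2 \sigma^2 \Big( \frac{s}{\sigma} \Big)^{2n/N} .
\end{equation}
In particular, $\Delta'''$ has the sign of $-\lambda$, and
\begin{equation} \label{Dode}
N s\, \Delta' = 2n\Delta + 2s\,(k^2-KJ) - 2q\sigma^2 J\,.
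\end{equation}
From~\eqref{qdef} and~\eqref{Delta} we obtain at the horizon
\begin{equation} \label{taylor}
\Delta(\sigma)=0\,, \qquad \Delta'(\sigma)=\sigma(q_e-q)\,, \qquad
\tfrac{1}{2}\Delta''(\sigma) = q_e + \frac{q_e-K}{N}\,.
\end{equation}
Evaluating~\eqref{Dode} at $s=\sigma$ then gives
\begin{equation} \label{kid}
k^2 = J_h\, (K+q\sigma) + \frac{N}{2}\, \sigma\, (q_e-q)\,.
\end{equation}

\section{The Riccati Flow for a Quadratic Horizon Function} \label{sec:model}
We begin with a model which can be analyzed by hand and which will serve for comparison
from both sides. For any positive $\Delta$, we measure how far a real function $\alpha$ is
from solving~\eqref{riccati} with $\zeta=0$ by
\begin{equation} \label{Udef}
\boxed{\quad U[\alpha] = \kappa - \frac{2(\kappa N-\alpha)}{J}
- \frac{\alpha^2}{\Delta} - \alpha'\,. \quad}
\end{equation}
Expanding the square shows that for real $\psi$,
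\begin{equation} \label{picone}
\frac{\Delta \psi'^2 + \kappa (1-2N/J)\, \psi^2}{J^2}
= \frac{(\Delta\psi'-\alpha\psi)^2}{\Delta J^2} + \frac{U[\alpha]\,\psi^2}{J^2}
+ \Big( \frac{\alpha\psi^2}{J^2} \Big)' .
\end{equation}

Now let $\Delta=A(s-\sigma)^2$ on $(\sigma,\infty)$ with $A>0$, and denote the
corresponding form~\eqref{energy} by $E_A$. We define positive numbers $\tau$ and $c$ by
\begin{equation} \label{ctau}
\tau = \frac{\sigma+1}{N}\,, \qquad A\,c\,(c+1)=\kappa\,,
\end{equation}
so that $J_h=N(1+\tau)$. The function $\psi=(s-\sigma)^{-c}$ corresponds to
$\alpha=-Ac\,(s-\sigma)$, and
\begin{equation} \label{Umodel}
U[\alpha] = \kappa - Ac(c+1) + \frac{2(AcJ_h-\kappa N)}{J} = \frac{2NAc\,(\tau-c)}{J}\,.
\end{equation}
Thus $\alpha$ is an exact solution if $c=\tau$, that is, if $A$ equals
\begin{equation} \label{A0}
A_0 := \frac{k^2}{(\sigma+1)\,J_h}\,.
\end{equation}
If $A>A_0$, the real solutions cross the graph of $\alpha$ upwards, so the region above it
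is invariant. If $A<A_0$, they cross it downwards, and the energy can become negative.

\begin{Lemma} \label{lem:model}
Assume that one of the following conditions holds:
\[ \text{\rm (a)} \quad \tau<c<\tfrac12\,, \qquad\qquad
\text{\rm (b)} \quad 4\kappa\,(1-\tau) > A\,(1+\tau)\,. \]
Then there is a smooth function $\psi$ on $(\sigma,\infty)$ with
$\int (\Delta\psi'^2+\psi^2)J^{-2}\,ds<\infty$ and $E_A[\psi]<0$.
\end{Lemma}
\begin{proof}
In case (a) take $\psi=(s-\sigma)^{-c}$ and integrate~\eqref{picone}. Since $0<c<\frac12$,
the integrals converge and $\alpha\psi^2/J^2$ vanishes at both ends. By~\eqref{Umodel},
$E_A[\psi]=\int U[\alpha]\,\psi^2J^{-2}\,ds<0$.

In case (b) take $\psi=(s-\sigma)^{-1/2}\chi(\log(s-\sigma)+L)$ with
$\chi \in C_c^\infty(\mathbb{R})$. Then
\[ \lim_{L\to\infty} J_h^2\, E_A[\psi] = \int_{\mathbb{R}} \Big( A\, \dot\chi^2
+ \Big( \frac{A}{4} - \kappa\, \frac{1-\tau}{1+\tau} \Big) \chi^2 \Big) , \]
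which is negative if $\chi$ is sufficiently spread out.
\end{proof}
Condition (b) is the failure of Hardy's inequality at the horizon. It is the near-horizon
(Breitenlohner--Freedman) criterion of~\cite{DR, DS}. Condition (a) is a global effect
which this criterion does not detect.

\section{Invariant Half-Plane Estimates for the Riccati Equation}
We return to the function $\Delta$ in~\eqref{Delta} and allow complex frequencies. A real
approximate solution with an error of the right sign determines an invariant half-plane for
every growing frequency.

\begin{Lemma} \label{lem:inv}
Let $\alpha$ be real and locally Lipschitz on $I$, with $U[\alpha] \geq 0$ almost
everywhere. If $\Re\zeta>0$, the half-plane
\[ \big\{ y \,:\, \Re\big( \bar\zeta\, (y-\alpha(s)) \big) \geq 0 \big\} \cup \{\infty\} \]
is invariant under the flow~\eqref{riccati} for increasing $s$, and solutions starting on
its boundary lie in its interior from then on. Moreover, $E \geq 0$ on $C_c^\infty(I)$.
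\end{Lemma}
\begin{proof}
For a non-trivial solution $\psi$ of~\eqref{ode}, set
\[ F = \frac{\Re\big( \bar\zeta\, \bar\psi\, (\Delta\psi'-\alpha\psi) \big)}{J^2}
= \frac{|\psi|^2}{J^2}\, \Re\big( \bar\zeta\, (y-\alpha) \big) . \]
Differentiating and using~\eqref{ode} and~\eqref{Udef}, we obtain
\[ F' = \frac{\Re\zeta}{J^2} \left( \frac{|\Delta\psi'-\alpha\psi|^2}{\Delta}
+ \big( U[\alpha] + |\zeta|^2 w \big) |\psi|^2 \right) > 0\,. \]
This proves the first claim. In particular, $\psi$ has at most one zero. Hence the
Dirichlet problem on a compact subinterval of $I$ has no negative eigenvalue $-\zeta^2$,
and $E \geq 0$ by the variational principle.
\end{proof}

The task is to find such an $\alpha$. The pole of~\eqref{Udef} at $J=0$ lies outside $I$,
but it guides the choice: the error simplifies if $\alpha$ takes the value $\kappa N$
there. The linear functions with this property are
\begin{equation} \label{lin}
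\alpha_a = -\kappa N\, \frac{s-a}{a+n}\,, \qquad a \geq 0\,.
\end{equation}
Since $\kappa N-\alpha_a=\kappa NJ/(a+n)$, their error is
\begin{equation} \label{Ulin}
U[\alpha_a] = \frac{\kappa\,(a+1)}{a+n}
\left( 1 - \frac{k^2\,(s-a)^2}{(a+1)(a+n)\,\Delta} \right) .
\end{equation}
For $a=\sigma$ this is the exact solution of the model with $A=A_0$, and we obtain our
first estimate.

\begin{Thm} \label{thm:lin}
If $\Delta \geq A_0\,(s-\sigma)^2$ on $I$, then $U[\alpha_\sigma] \geq 0$, and therefore
$E \geq 0$.
\end{Thm}
\begin{proof}
Combine~\eqref{Ulin}, \eqref{A0} and Lemma~\ref{lem:inv}.
\end{proof}

This estimate is of no use if there is a cosmological horizon, because $\Delta$ vanishes
there. In that case we need an approximate solution which vanishes at both zeros
of~$\Delta$.

\begin{Thm} \label{thm:rat}
Let
\begin{equation} \label{rat}
\alpha = -\frac{\Delta}{v}\,, \qquad v = J + \frac{\Delta}{\kappa\,(s+1)}\,.
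\end{equation}
Then
\begin{equation} \label{Urat}
U[\alpha] = \frac{J^2}{N v^2} \left( \frac{k^2}{N} - 2K - \frac{2q\sigma^2}{s}
+ \frac{2\Delta}{s\,(s+1)} \right) .
\end{equation}
In particular, $E \geq 0$ whenever $k^2 \geq 2N(K+q\sigma)$.
\end{Thm}
\begin{proof}
Write $v=J+\gamma\Delta$ with $\gamma=1/(\kappa(s+1))$. Then $v>0$ on $I$, and
$\Delta'v-\Delta v'=J\Delta'-\Delta-\gamma'\Delta^2$. Hence
\[ v^2\, U[\alpha] = \kappa \Big(1-\frac{2N}{J}\Big) (J+\gamma\Delta)^2 - 4\Delta
- \Big( \frac{2\gamma}{J} + \gamma' \Big) \Delta^2 + J\Delta'\,. \]
We substitute~\eqref{Dode} for $\Delta'$ and collect powers of $\Delta$, using $s+1=J-N$
and $\gamma'=-\kappa\gamma^2$. The coefficient of $\Delta^2$ is
\[ \kappa\gamma^2 \Big( 2 - \frac{2N}{J} - \frac{2(J-N)}{J} \Big) = 0\,. \]
The coefficient of $\Delta$ is
\[ \frac{2(J-2N)}{s+1} - 4 + \frac{2nJ}{Ns} = -\frac{2J}{s+1} + \frac{2nJ}{Ns}
= \frac{2J^2}{Ns\,(s+1)}\,. \]
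The remaining terms are
\[ \kappa J(J-2N) + \frac{2J(k^2-KJ)}{N} - \frac{2q\sigma^2J^2}{Ns}
= \frac{J^2}{N} \Big( \frac{k^2}{N} - 2K - \frac{2q\sigma^2}{s} \Big) . \]
This proves~\eqref{Urat}. The last claim follows from $s>\sigma$ and Lemma~\ref{lem:inv}.
\end{proof}

\section{Stability for $\Lambda \leq 0$ or $Q=0$ and Examples}
The two estimates together cover the first three cases listed in the introduction.

\begin{Thm} \label{thm:stable}
In every dimension $D \geq 5$, the following black holes are stable:
\begin{itemize}
\item[{\bf (A)}] all those with $\Lambda \leq 0$, for any mass and charge and for a
spherical, flat or hyperbolic horizon, including the extremal ones;
\item[{\bf (B)}] all Schwarzschild--de~Sitter black holes.
\end{itemize}
\end{Thm}
\begin{proof}
(A) Let $A=\Delta''(\sigma)/2$. Since $\Delta''' \geq 0$ and $\Delta'(\sigma) \geq 0$,
Taylor's formula gives $\Delta \geq A(s-\sigma)^2$ on $I$. From $\lambda \leq 0$ we have
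$q_e \geq K$, and so $A \geq q_e \geq K$ by~\eqref{taylor}. As $N/2<J_h$ and $q \leq q_e$,
the identity~\eqref{kid} yields
\[ k^2 \leq J_h\,(K+q_e\sigma) \leq A\,J_h\,(1+\sigma)\,. \]
Thus $A \geq A_0$, and Theorem~\ref{thm:lin} applies.

(B) Here $K=1$, $q=0$ and $k^2 \geq 2(n+1)>2N$, so Theorem~\ref{thm:rat} applies.
\end{proof}

\begin{Remark}
For a non-extremal horizon, the errors $U[\alpha]$ in this proof are strictly positive.
This also excludes bounded solutions of~\eqref{ode} with $\zeta=0$. Indeed, for such a
solution $\Delta\psi'/J^2$ has an integrable derivative, and hence limits at both ends
of~$I$. These limits are zero, because $J^2/\Delta$ is not integrable at either end. The
function $\alpha/J^2$ also tends to zero there. Multiplying~\eqref{ode} by $\psi/J^2$ and
using~\eqref{picone} now gives $\psi=0$.
\end{Remark}

The following examples show that neither estimate has room to spare.

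\begin{Example} {\bf (extremal Reissner--Nordstr\"om)}
Let $\lambda=0$ and $q=q_e=1$. Then~\eqref{kid} gives $\sigma=\ell-1$, and
$\Delta=(s-\sigma)^2$. Thus $A=A_0=1$ and $U[\alpha_\sigma] \equiv 0$. The static
equation has the exact positive solution $\psi=(s-\ell+1)^{-\ell/N}$. This black hole lies
exactly on the borderline of Section~\ref{sec:model}.
\end{Example}

\begin{Example} {\bf (general Einstein horizons)}
The equations~\eqref{master} also hold if $\Sigma_K$ is any compact Einstein
manifold~\cite{KI04}. The proof of (A) used only $m>0$, whereas that of (B) used
$k^2 \geq 2N$. The latter condition is sharp. Suppose that $K=1$, $q=0$ and $n<k^2<2N$, and
let $q_e \searrow 0$. By~\eqref{taylor} and~\eqref{kid}, both $\sigma$ and $s_c$ tend to
$m<n-2$. Then $E[1]<0$, which means instability by Lemma~\ref{lem:test} below.
\end{Example}

\section{The Critical Charge of de~Sitter Black Holes}
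In this section $\lambda>0$ and $K=1$. We fix $\lambda$ and $r_h$, and thus
$q_e \in (0,1)$, and we vary~$q$. In the variable $\rho=(r/r_h)^N=s/\sigma$,
\begin{equation} \label{frho}
f = 1 - \lambda r_h^2\, \rho^{2/N} - \frac{1-\lambda r_h^2}{\rho}
- q\, \frac{\rho-1}{\rho^2}\,.
\end{equation}
For $\rho>1$ this is less than one and decreasing in $q$. The right side of~\eqref{kid} is
increasing in both $q$ and $\sigma$, so $\sigma$ is decreasing in $q$ as well.

There is an exterior region for all $q<q_e$. By~\eqref{taylor}, there is one for $q=q_e$
precisely if $q_e>1/n$. In both cases $r_c$ is a simple zero of $f$, by Descartes' rule of
signs.

\begin{Lemma} \label{lem:test}
Let $\psi$ be locally Lipschitz on $I$ and bounded near each simple zero of $\Delta$, with
$\int_I(\Delta\psi'^2+\psi^2)\,ds<\infty$ and $E[\psi]<0$. Then $\Hs$ has a negative
eigenvalue, so there is an exponentially growing mode. The same is then true for all nearby
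values of $q$ in $[0,q_e)$.
\end{Lemma}
\begin{proof}
We cut off $\psi$ at the ends of $I$, with cutoffs $\chi$ that are logarithmic at a simple
zero of $\Delta$ and linear at a double zero. In both cases
$\int\Delta\chi'^2\psi^2\,ds \to 0$. After smoothing, we obtain a function in
$C_c^\infty(I)$ with negative energy. The potential in~\eqref{master} is $f$ times a bounded
function, so the essential spectrum of $\Hs$ is $[0,\infty)$. Hence there is a negative
eigenvalue. Finally, the energy of a fixed compactly supported function of $\rho$ depends
continuously on~$q$.
\end{proof}

For the next lemma, we use an exact solution for one charge as an approximate solution for
a smaller charge, and glue it to zero at the cosmological horizon.

\begin{Lemma} \label{lem:mono}
Fix $\ell \geq 2$ and let $0 \leq \tilde q<q<q_e$. If $E \geq 0$ for the charge $q$, then
$E \geq 0$ for the charge $\tilde q$.
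\end{Lemma}
\begin{proof}
We first work with the charge $q$. We have $s_c \geq n-2$, since otherwise $E[1]<0$. Let
$\psi$ be the solution of~\eqref{ode} with $\zeta=0$ which is analytic at the regular
singular point $s_c$, with $\psi(s_c)=1$.

This solution has no zero in $I$. Indeed, suppose that $\psi(s_0)=0$, and let $\psi_0$
equal $\psi$ for $s>s_0$ and zero otherwise. For $\chi \in C_c^\infty(I)$ with
$\chi(s_0) \neq 0$, integration by parts gives
\[ E[\psi_0+\varepsilon\chi] = -2\varepsilon\, \frac{\Delta\psi'\chi}{J^2}(s_0)
+ \varepsilon^2 E[\chi]\,. \]
This is negative for a suitable $\varepsilon$, in contradiction to Lemma~\ref{lem:test}.

Thus $y=\Delta\psi'/\psi$ is smooth on $(\sigma,s_c]$, with $U[y]=0$ and $y(s_c)=0$. We
compare it with $\alpha_0=-\kappa Ns/n$. Since $f<1<k^2/n$, formula~\eqref{Ulin} gives
\[ U[\alpha_0] = \frac{\kappa}{n} \Big( 1-\frac{k^2}{nf} \Big) < 0\,. \]
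At any zero of $y-\alpha_0$, the derivative of this function equals $U[\alpha_0]<0$. As
$y-\alpha_0$ is positive at $s_c$, it is positive on all of $I$. Writing
$y=\sigma\,b(\rho)$, we have shown that
\begin{equation} \label{bbound}
n\,b + \kappa N\rho > 0 \qquad \text{for } 1<\rho<\rho_c := s_c/\sigma\,.
\end{equation}

For any charge, a function of the form $\alpha=\sigma\,b(\rho)$ has the error
\begin{equation} \label{Ub}
U[\alpha] = \kappa - \frac{2(\kappa N-\sigma b)}{\sigma\rho+n} - \frac{b^2}{\rho^2 f}
- \frac{db}{d\rho}\,.
\end{equation}
For fixed $b$ and $\rho$, this expression is non-decreasing in $f$. Its derivative in
$\sigma$ is $2(nb+\kappa N\rho)/(\sigma\rho+n)^2$, which is positive by~\eqref{bbound}.

Passing from $q$ to $\tilde q$ increases both $f$ and $\sigma$, and it enlarges the
exterior region. Let $\tilde\sigma$ be the new value of $\sigma$. We take
$\alpha=\tilde\sigma\,b(\rho)$ for $\rho \leq \rho_c$ and $\alpha=0$ for
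$\rho \geq \rho_c$. This function is locally Lipschitz. For $\rho<\rho_c$ we have
$U[\alpha] \geq 0$ by the monotonicity of~\eqref{Ub}. For $\rho>\rho_c$ we have
$s>\sigma\rho_c \geq n-2$, and hence $U[\alpha]=\kappa(s-n+2)/J \geq 0$.
Lemma~\ref{lem:inv} gives the result.
\end{proof}

To decide whether an instability occurs at all, it now suffices to look at the largest
charge. Here the model of Section~\ref{sec:model} bounds the energy from above.

\begin{Lemma} \label{lem:ext}
Let $q=q_e \in (1/n,1)$ and $\ell=2$. If $n \geq 5$, or if $n=4$ and
$0.51 \leq q_e \leq 0.73$, then $\Hs$ has a negative eigenvalue.
\end{Lemma}
\begin{proof}
If $s_c \leq n-2$, then $E[1]<0$ and we are done. So assume $s_c>n-2$. Let
$A=\Delta''(\sigma)/2$. By~\eqref{taylor}, $0<A<q_e<1$. Since $\Delta'''<0$, we have
$\Delta \leq A(s-\sigma)^2$ on $I$. Moreover, the integrand of $E_A$ is non-negative for
$s>s_c$. Hence $E[\psi] \leq E_A[\psi]$. By Lemma~\ref{lem:test}, it suffices to verify one
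of the two conditions in Lemma~\ref{lem:model}.

Equation~\eqref{kid} now reads $k^2=J_h(1+q_e\sigma)$. It follows that
$k^2>AJ_h(1+\sigma)$. Thus $A<A_0$, which means $c>\tau$. It also follows that
\begin{equation} \label{Aext}
NA = nq_e-1 = \frac{nk^2-J_h^2}{\sigma J_h}\,.
\end{equation}
Inserting $\sigma=N\tau-1$ and $J_h=N(1+\tau)$, we see that condition (b) is equivalent to
\[ B(\tau) := 4k^2(1-\tau)(N\tau-1) + N^2(1+\tau)^2 - nk^2 > 0\,. \]
Here $k^2=2(n+1)$, so $B$ is a concave quadratic polynomial.

Let $n \geq 5$. If $c<\frac12$, then (a) holds. If $\tau \leq \frac12 \leq c$, then
\[ 4\kappa\, \frac{1-\tau}{1+\tau} = 4Ac(c+1)\, \frac{1-\tau}{1+\tau} \geq A\,. \]
The inequality is strict because $c>\tau$, so (b) holds. In the remaining case
$\tau>\frac12$. By~\eqref{Aext} and $A>0$, we have $\tau<\tau_1$, where $\tau_1>0$ is
defined by $N^2(1+\tau_1)^2=nk^2$. Since $2n(n+1)<4N^2$ for $n \geq 5$, we have $\tau_1<1$.
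Therefore
\[ B(\tfrac12) = \tfrac34\, (3N+4)(N-4) \geq 0\,, \qquad
B(\tau_1) = 4k^2(1-\tau_1)(N\tau_1-1) > 0\,. \]
By concavity $B(\tau)>0$, so (b) holds again.

If $n=4$, then $B(\tau)=-111\tau^2+178\tau-71$. This is positive for
$|111\tau-89|<2\sqrt{10}$, and in particular for $0.745 \leq \tau \leq 0.858$. The relation
$10=(\sigma+4)(1+q_e\sigma)$ shows that $\tau=(\sigma+1)/3$ lies in this range when
$0.51 \leq q_e \leq 0.73$.
\end{proof}

We can now describe the stable region.

\begin{Thm} \label{thm:dS}
Let $D \geq 5$, and fix $\lambda>0$ and $r_h$ with $q_e>0$. There is a number $q_c$ with
\[ \min \Big( q_e,\, \frac{2}{(n-1)(n+2)} \Big) \leq q_c \leq q_e \]
such that the black hole with $0 \leq q<q_e$ is stable if $q \leq q_c$ and has an
exponentially growing mode if $q>q_c$. Moreover:
\begin{itemize}
\item[{\bf (A)}] If $D=5$, then $q_c=q_e$.
\item[{\bf (B)}] If $D=6$, then $q_c=q_e$ for $q_e \leq \frac13$, whereas $q_c<q_e$ for
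$0.51 \leq q_e \leq 0.73$.
\item[{\bf (C)}] If $D \geq 7$, then $q_c<q_e$ if and only if
\begin{equation} \label{crit}
\lambda r_h^2 < \frac{n\,(n-3)}{(n+1)(n-2)}\,.
\end{equation}
Every extremal black hole with $\lambda>0$ and $r_h<r_c$ has an exponentially growing mode.
\end{itemize}
\end{Thm}
\begin{proof}
By~\eqref{kid} we have $\sigma \leq k^2-n$. Hence Theorem~\ref{thm:rat} applies if
$2Nq \leq (k^2-2N)/(k^2-n)$. For $k^2 \geq 2(n+1)$ the right side is at least $4/(n+2)$.
So the black hole is stable for $q \leq 2/(N(n+2))$. Let $q_c$ be the supremum of the
stable values of $q$ in $[0,q_e)$. By Lemma~\ref{lem:mono} the stable values form an
interval, and by Lemma~\ref{lem:test} the unstable values form an open set and carry
growing modes. This proves the first statement.

Next let
\[ q_* = \frac{2}{N(n-2)}\,. \]
At $\sigma=n-2$ and $q=q_e$, the right side of~\eqref{kid} equals $2N+4q_e/q_*$, whereas
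$k^2 \geq 2N+4$ with equality for $\ell=2$. If $q_e \leq q_*$, it follows that
$\sigma \geq n-2$ for all $\ell \geq 2$ and all $q \leq q_e$. Then the integrand
in~\eqref{energy} is non-negative, and $q_c=q_e$. Since $q_*=1$ for $n=3$ and
$q_*=\frac13$ for $n=4$, this proves (A), which was known~\cite{KI04}, and the first part
of~(B). The second part of (B) follows from Lemmas~\ref{lem:ext} and~\ref{lem:test}.

Finally let $n \geq 5$. By~\eqref{qdef}, the inequality~\eqref{crit} is equivalent to
$q_e>q_*$. We assume it and take $\ell=2$. If $q_e>1/n$, the extremal black hole is
unstable by Lemma~\ref{lem:ext}, and so are the nearby ones by Lemma~\ref{lem:test}.

If $q_*<q_e \leq 1/n$, we consider the functions at $q=q_e$. There $\sigma<n-2$, by the
computation above. Also $\Delta''(\sigma) \leq 0$ and $\Delta'''<0$, so $f<0$ for all
$\rho>1$. Choose $\rho_1>1$ with $\sigma\rho_1<n-2$. For $q$ slightly smaller than $q_e$,
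we still have $f<0$ at $\rho_1$ and $\sigma\rho_1<n-2$. Hence $s_c<n-2$ and $E[1]<0$. In
both cases $q_c<q_e$.
\end{proof}

\begin{Example} {\bf (a small cosmological constant)}
For $D \geq 7$, the extremal Reissner--Nordstr\"om black hole is stable by
Theorem~\ref{thm:stable}, but the extremal black holes with arbitrarily small $\Lambda>0$
are unstable by Theorem~\ref{thm:dS}. The time-domain computations in~\cite{KZ14} had
indicated a positive threshold for $\Lambda$. The theorem shows that there is none.

As $\lambda r_h^2 \searrow 0$, both $\tau$ and $c$ tend to $\ell/N$, and
$A/4-\kappa(1-\tau)/(1+\tau)$ tends to $(\ell/N-\frac12)^2$. For $\ell=2$ and $D \geq 8$
this limit is positive. Thus the near-horizon criterion~(b) does not predict the
instability for small $\Lambda$, and it is condition~(a) of Lemma~\ref{lem:model} that
produces it.
\end{Example}

\end{document}
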